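\documentclass[11pt,fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cadlag}{c\`adl\`ag}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step (#1)} \emph{#2}}

\begin{document}

\title[Reaction diffusion equations with jumps: a short proof]
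{Martingale solutions of reaction diffusion equations with jump noise:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brze\'zniak, Hausenblas and
Razafimandimby on martingale solutions of reaction diffusion equations
in Banach spaces, driven by a Poisson random measure with a bounded
continuous coefficient. It uses one delay approximation and one passage
to the limit. Integrability, tightness and the \cadlag\ property of the
stochastic convolution all follow from writing the driving martingale as
a series of step functions. Several hypotheses turn out to be
unnecessary. The original statement includes an endpoint value of the
regularity parameter; we show that it is false there and prove it for all
other values.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal O\subset\mathbb R^d$ be a smooth bounded domain, let $g$ be
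a bounded continuous function, and let $L$ be a centred pure jump L\'evy
process whose L\'evy measure has a finite moment of some order
$p\in(1,2]$. A model for the problems considered here is
\begin{equation}\label{model}
\begin{cases}
du=(\Delta u+u-u^3)\,dt+g(u)\,dL(t)&\text{in }(0,T]\times\mathcal O,\\
u=0&\text{on }(0,T]\times\partial\mathcal O,\\
u(0)=u_0.
\end{cases}
\end{equation}
Brze\'zniak, Hausenblas and Razafimandimby \cite[Theorem 3.7]{BHR} gave an
existence theorem for martingale solutions of a large class of such
equations. (Our references to \cite{BHR} are to its arXiv version.) The
purpose of this paper is to give a short, self-contained proof of that
theorem, which we state under weaker hypotheses as Theorem~\ref{main}.
The statement in \cite{BHR} has a regularity parameter
$\rho\in[0,\frac1p)$. We treat every $\rho>0$. The value $\rho=0$ cannot be
included, as a counterexample in Appendix~\ref{endpoint} shows.

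The argument of \cite{BHR} follows that of Brze\'zniak and G\c{a}tarek
\cite{BG} for Wiener noise. Ours differs from it in three ways.

Firstly, the stochastic convolution is controlled in \cite{BHR} by
stochastic maximal regularity, a maximal inequality for contraction
semigroups, fractional Sobolev estimates, interpolation and a tightness
criterion in the Skorokhod space. We replace all of these by
Lemma~\ref{stoch}. The driving martingale is a series of step functions,
the $k$-th having size about $2^{-k}$ and at most about $2^{kp}$ jumps. The
convolution of a step function is a finite sum, which we estimate by
summation by parts. The only martingale estimate needed is the one that
defines the It\^o integral.

Secondly, \cite{BHR} solves the equation with a bounded drift and then
approximates the true drift, so the compactness argument is run twice. We
delay both nonlinearities by a small time and truncate nothing. The error
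caused by the delay is absorbed by the dissipativity condition.

Thirdly, we take the limit by stable convergence, which leaves the Poisson
random measure where it is. No topology on its mark space is needed. In
\cite{BHR} the noise is kept fixed by a variant of the Skorokhod
representation theorem, and this variant does not hold in general; see
Remark~\ref{skor}.

Many of the ingredients are known. The closest work in method is that of
Jakubowski, Kamenski\u{\i} and Raynaud de Fitte \cite{JKR}, who combine
Tonelli's delay scheme with stable convergence for Wiener-driven
inclusions in Hilbert spaces. Solutions on a product extension of the
probability space go back to Pellaumail \cite{Pel} and Jacod and M\'emin
\cite{JM2}. Approximation along level-crossing times is due to Bichteler
\cite{Bic}, see also \cite{Kar}, and counting these times is a standard
step in $p$-variation estimates for martingales \cite{PX}. Series of step
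functions of the above kind are used for deterministic dispersive
equations in \cite{KT,HHK}. Lemma~\ref{compact} is classical \cite{BHV},
Lemma~\ref{apriori} is a form of Da Prato's estimate \cite{DP}, and
shifted averages as in Step (IV) are used in \cite{BHM}. We have not seen
Lemma~\ref{stoch} obtained in this way before.

Among related results, Marinelli and R\"ockner \cite{MR} prove
well-posedness for a monotone drift and a Lipschitz noise coefficient.
The recent papers \cite{BKMR,HPK} reconstruct the Poisson random measure
after the limit has been taken, for the Navier--Stokes equations and in
the variational framework respectively. The \cadlag\ property of
stochastic convolutions is proved in \cite{ZBH} for contraction semigroups
and a smooth norm, or under a bounded $H^\infty$-calculus. We assume
neither, and use instead that the integrand is bounded. For Wiener noise,
Veraar and van Winden \cite{VvW} show that analyticity alone does not give
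bounded paths, while a deterministic bound on the integrand does.

Sections \ref{analytic} and \ref{solutions} contain the assumptions and
the main result, and Section~\ref{application} applies it to
\eqref{model}. The convolutions are studied in Section~\ref{prelim} and
the theorem is proved in Section~\ref{proofsec}. Appendix~\ref{tools}
states the general probabilistic results that we quote.

\begin{notation}
We fix $T>0$. Banach spaces are real, and $\cL(Y_1,Y_2)$ is the space of
bounded operators from $Y_1$ to $Y_2$. The constant $C$ may change from
line to line. It depends only on the data and on the exponents involved.
For a function $f$ on $[0,T]$ and $h\in[0,T]$, we put
$\theta_hf(t)=f(t-h)$ for $t\ge h$ and $\theta_hf(t)=0$ for $t<h$. On
$L^m(0,T;Y)$, $1\le m<\infty$, each $\theta_h$ is a contraction and the map
$(h,f)\mapsto\theta_hf$ is continuous.
\end{notation}

\section{Analytic Assumptions}\label{analytic}

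Throughout,
\[
p\in(1,2],\qquad \rho\in(0,\tfrac1p),\qquad \delta=\tfrac1p-\rho .
\]
Thus $\delta>0$ and $p\delta<1$.

\begin{assumption}\label{as-A}
The Banach space $E$ is separable and of martingale type $p$. The operator
$A$ on $E$ is positive and has compact resolvent, and $-A$ generates an
analytic $C_0$-semigroup $S(t)=e^{-tA}$.
\end{assumption}

Let $B=D(A^{-\delta})$ be the completion of $E$ in the norm
$|A^{-\delta}\cdot|_E$. Then $A^{-\delta}$ is an isometry of $B$ onto $E$.
So $B$ has martingale type $p$, the operators $A$ and $S(t)$ extend to
$B$, and $A^{-1}$ is compact on $B$. By analyticity (see
\cite[Section 2.6]{Paz}), for $j=0,1$ and $0<t\le T$,
\begin{equation}\label{smooth}
\|A^jS(t)\|_{\cL(B,B)}\le Ct^{-j},\qquad
\|A^jS(t)\|_{\cL(B,E)}\le Ct^{-j-\delta}.
\end{equation}
For $t>0$ the operator $S(t)=AS(t)A^{-1}$ is therefore compact from $B$ to
$E$. It is norm continuous in $t>0$.

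\begin{assumption}\label{as-X}
The Banach space $X$ satisfies $E\subset X\subset B$ with continuous dense
embeddings, and $-A$ has an extension which generates a $C_0$-semigroup on
$X$.
\end{assumption}

This semigroup agrees with $S$ on the domain of $A$ in $E$, by uniqueness
for the Cauchy problem, and hence on $X$. All three spaces are separable.
By the Lusin--Souslin theorem, $E$ and $X$ are Borel subsets of $B$ and
inherit their Borel $\sigma$-fields from $B$. Measurability can thus
always be checked in $B$.

\section{Martingale Solutions and the Main Result}\label{solutions}

Let $\nu$ be a $\sigma$-finite measure on a measurable space
$(Z,\mathcal Z)$. We study the problem
\begin{equation}\label{spde}
\begin{cases}
du(t)+Au(t)\,dt=F(t,u(t))\,dt
 +\displaystyle\int_ZG(t,u(t);z)\,\tilde\eta(dz,dt),\\
u(0)=u_0,
\end{cases}
\end{equation}
where $\tilde\eta$ is a compensated Poisson random measure with intensity
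$\nu$.

\begin{assumption}\label{as-G}
The map $G:[0,T]\times X\to L^p(Z,\nu;B)$ is bounded and separately
continuous.
\end{assumption}

Equivalently, $A^{\rho-\frac1p}G$ has these properties as a map into
$L^p(Z,\nu;E)$. For $x\in X$, let $\partial|x|$ be the set of
$x^*\in X^*$ with $|x^*|\le1$ and $\langle x,x^*\rangle=|x|_X$.

\begin{assumption}\label{as-F}
The map $F:[0,T]\times X\to X$ is separately continuous. There are $k_0>0$
and $q\in(1,1/\delta)$ such that, with $a(\lambda)=k_0(1+\lambda^q)$,
\begin{equation}\label{diss}
\langle-Ax+F(t,x+y),x^*\rangle\le a(|y|_X)
\end{equation}
for all $t\in[0,T]$, $x\in D(A)$, $y\in X$ and $x^*\in\partial|x|$.
\end{assumption}

Taking $x=0$ gives
\begin{equation}\label{growth}
|F(t,y)|_X\le a(|y|_X).
\end{equation}

\begin{definition}\label{def}
An \emph{$X$-valued martingale solution} of \eqref{spde} consists of a
complete filtered probability space, a time homogeneous Poisson random
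measure $\eta$ over it with intensity $\nu$, and a progressively
measurable $X$-valued process $u$ such that for each $t\in[0,T]$, almost
surely,
\begin{gather}
\int_0^t|S(t-s)F(s,u(s))|_X\,ds<\infty,\label{finF}\\
\int_0^t\!\int_Z|S(t-s)G(s,u(s);z)|_E^p\,\nu(dz)\,ds<\infty,\label{finG}
\end{gather}
and
\begin{equation}\label{mild}
\begin{split}
u(t)=S(t)u_0&+\int_0^tS(t-s)F(s,u(s))\,ds\\
&+\int_0^t\!\int_ZS(t-s)G(s,u(s);z)\,\tilde\eta(dz,ds).
\end{split}
\end{equation}
The solution is \emph{\cadlag\ in $B$} if $u$ has a modification with
\cadlag\ paths in $B$.
\end{definition}

\begin{theorem}\label{main}
Let Assumptions \ref{as-A}, \ref{as-X}, \ref{as-G} and \ref{as-F} hold.
For every $u_0\in X$, problem \eqref{spde} has an $X$-valued martingale
solution which is \cadlag\ in $B=D(A^{\rho-\frac1p})$. For all
$m\in(q,1/\delta)$ and $r\in(1,p)$ it satisfies
\begin{equation}\label{moment}
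\EE\,\|u\|_{L^m(0,T;X)}^{r/q}<\infty .
\end{equation}
\end{theorem}

\begin{remark}
For $\rho>0$ this contains \cite[Theorem 3.7]{BHR}. Indeed, a UMD space of
type $p$ has martingale type $p$. Analyticity and the density of the
embeddings are standing assumptions there. The number $q_{\max}$ of
\cite{BHR} is $1/\delta$ or $p/(1-\rho)\le1/\delta$, and the dissipativity
condition there has an extra term $-k|x|_X\le0$ on the right of
\eqref{diss}. The moment asserted there is
$\EE\|u\|_{L^m(0,T;X)}^{r/m}$, which is finite by \eqref{moment} because
$m>q$. We do not need the UMD property, bounded imaginary powers,
contractivity, the bounded approximations $F_n$ of $F$, or the auxiliary
space $Y$.
\end{remark}

\begin{remark}
In \cite{BHR} the process $u$ is identified with its \cadlag\
modification. Definition~\ref{def} makes this explicit because the two
cannot always be the same map. For example, let $\nu$ be a point mass,
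$F=0$ and $G\equiv b\in B\setminus X$. At the first jump time, the
\cadlag\ modification lies in $b+X$ and so is not in $X$.
\end{remark}

\section{Application: A Cubic Reaction Term with L\'evy Noise}
\label{application}

We check that Theorem~\ref{main} covers \eqref{model}, with
$L(t)=\int_0^t\int_{\mathbb R}z\,\tilde\eta(dz,ds)$ and
$\int|z|^p\,\nu(dz)<\infty$. Take $q=3$, $\delta\in(0,\frac13)$ and a finite
$\ell\ge2$ with $d/\ell<2\delta$. Let $-A$ be the Dirichlet Laplacian on
$B=L^\ell(\mathcal O)$, and put $E=D(A^\delta)$ and $X=C_0(\mathcal O)$.
The Sobolev embedding gives $E\subset X$, and $G(x;z)=z\,g\circ x$
satisfies Assumption~\ref{as-G}.

Let $F(x)=f\circ x$ with $f(\alpha)=\alpha-\alpha^3$. Since the heat
semigroup is contractive on $X$, we have $\langle-Ax,x^*\rangle\le0$ for
$x^*\in\partial|x|$. If $x\ne0$, then $x^*$ is $\operatorname{sgn}x$ times
a probability measure, and \eqref{diss} follows from
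$f(\alpha+\beta)\operatorname{sgn}\alpha\le C(1+|\beta|^3)$. If $x=0$, it
follows from the growth of $f$. Hence for each $u_0\in C_0(\mathcal O)$,
problem \eqref{model} has a $C_0(\mathcal O)$-valued martingale solution
which is \cadlag\ in $L^\ell(\mathcal O)$.

\section{Preliminary Results}\label{prelim}

\subsection{The deterministic convolution}
For an integrable function $f$ with values in $X$ or $B$, write
\[
\Lambda^{-1}f(t)=\int_0^tS(t-s)f(s)\,ds,\qquad t\in[0,T].
\]

\begin{lemma}\label{compact}
For $1<\mu<\infty$, the operator
$\Lambda^{-1}:L^\mu(0,T;X)\to C([0,T];X)$ is compact.
\end{lemma}

\begin{proof}
On $X$, the operator $S(t)$ factors as $X\to B\to E\to X$. So it is compact
and norm continuous for $t>0$, and it is bounded uniformly on $[0,T]$.
Hence $S$ is a limit in $L^{\mu/(\mu-1)}(0,T;\cL(X,X))$ of step functions
whose values are compact operators. By H\"older's inequality it suffices
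to treat a kernel $1_{(\alpha,\beta]}Q$ with $Q$ compact. This kernel sends
$f$ to the function $t\mapsto Q\int_{(t-\beta)^+}^{(t-\alpha)^+}f(s)\,ds$,
and the Arzel\`a--Ascoli theorem applies.
\end{proof}

In the next estimate, $w$ need not solve any equation.

\begin{lemma}\label{apriori}
If $w\in L^q(0,T;X)$ and $v=\Lambda^{-1}F(\cdot,w)$, then
\[
|v(t)|_X\le\int_0^ta\bigl(|w(s)-v(s)|_X\bigr)\,ds,\qquad t\in[0,T].
\]
\end{lemma}

\begin{proof}
By \eqref{growth}, $f=F(\cdot,w)$ is integrable. For $\eps>0$ the function
$v_\eps=S(\eps)v$ takes values in $D(A)$ and is the indefinite integral of
$-Av_\eps+S(\eps)f$. Let $t$ be a point where both $v_\eps$ and
$|v_\eps|_X$ are differentiable, and let $x^*\in\partial|v_\eps(t)|$. The
function $|v_\eps|_X-\langle v_\eps,x^*\rangle$ is non-negative and
vanishes at $t$, so its derivative at $t$ is zero. Thus \eqref{diss}, with
$x=v_\eps$ and $y=w-v_\eps$, gives for almost every $t$
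\[
\frac d{dt}|v_\eps|_X=\langle-Av_\eps+S(\eps)f,x^*\rangle
\le a(|w-v_\eps|_X)+|S(\eps)f-f|_X .
\]
Integrate and let $\eps\to0$, using dominated convergence.
\end{proof}

\subsection{The stochastic convolution}
In this subsection $1\le m<1/\delta$. By a \emph{step function} we mean a
right-continuous, piecewise constant $f:[0,T]\to B$ with finitely many
jumps and $f(0)=0$. We write $\|f\|_\infty=\sup_t|f(t)|_B$ and
\[
Wf(t)=\sum_{s\le t}S(t-s)\bigl(f(s)-f(s-)\bigr).
\]
The function $Wf$ is \cadlag\ in $B$. From
$A^{-1}S(t-s)b=A^{-1}b-\int_s^tS(t-\sigma)b\,d\sigma$ we obtain
\begin{equation}\label{idW}
A^{-1}Wf=A^{-1}f-\Lambda^{-1}f .
\end{equation}

\begin{lemma}\label{steps}
Let $f$ be a step function with at most $N$ jumps.
\begin{enumerate}[\upshape(a)]
\item $\|Wf\|_{L^m(0,T;E)}\le CN^\delta\|f\|_\infty$.
\item If $h\in(0,T]$ and no interval $(t-h,t]$ contains more than two
jumps of $f$, then $\|Wf\|_\infty\le C\bigl(1+\log(T/h)\bigr)\|f\|_\infty$.
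\item For fixed $N$ and $c$, the functions $Wf$ with $\|f\|_\infty\le c$
form a relatively compact subset of $L^m(0,T;E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s<t$, summation by parts shows that the jumps in $(0,s]$ contribute
\begin{equation}\label{parts}
S(t-s)f(s)-\int_0^sAS(t-\sigma)f(\sigma)\,d\sigma
\end{equation}
to $Wf(t)$.

(a) Before the first jump $Wf$ vanishes. If $t$ is a later time and not a
jump time, let $s$ be the last jump time before $t$. By \eqref{smooth} and
\eqref{parts}, $|Wf(t)|_E\le C(t-s)^{-\delta}\|f\|_\infty$. Let $\ell_i$ be
the lengths of the at most $N$ intervals of constancy after the first
jump. Then, by concavity,
\[
\|Wf\|_{L^m(0,T;E)}^m\le C\|f\|_\infty^m\sum_i\ell_i^{1-m\delta}
\le C\|f\|_\infty^mN^{m\delta}T^{1-m\delta}.
\]

(b) The jumps in $(t-h,t]$ contribute at most $C\|f\|_\infty$ to
$|Wf(t)|_B$. If $t>h$, the earlier ones contribute at most
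$C(1+\log(t/h))\|f\|_\infty$, by \eqref{smooth} and \eqref{parts} with
$s=t-h$.

(c) The map $b\mapsto S(\cdot)b$ is compact from $B$ to $L^m(0,T;E)$.
Indeed, a bounded sequence $(b_n)$ has a subsequence along which
$A^{-1}b_n$ converges in $B$. Along it, $S(t)b_n$ converges in $E$ for
each $t>0$ and is dominated by $Ct^{-\delta}$. Now $Wf$ is a sum of at
most $N$ terms $\theta_s(S(\cdot)b)$ with $s\in[0,T]$ and $|b|_B\le2c$,
and $\theta$ is jointly continuous.
\end{proof}

A \emph{stochastic basis} is a filtered probability space satisfying the
usual conditions, together with a time homogeneous Poisson random measure
$\eta$ over it with intensity $\nu$. Fix $K>0$. Let $\mathcal B_K$ be the
set of progressively measurable processes $\xi$ with values in the ball of
radius $K$ in $L^p(Z,\nu;B)$. We write
$I\xi(t)=\int_0^t\int_Z\xi(s,z)\,\tilde\eta(dz,ds)$, a \cadlag\ martingale
in $B$.

\begin{lemma}\label{stoch}
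For $\xi\in\mathcal B_K$, the process
$t\mapsto\int_0^t\int_ZS(t-s)\xi(s,z)\,\tilde\eta(dz,ds)$ has an adapted
modification $\fG(\xi)$ which is \cadlag\ in $B$. Almost surely,
\begin{equation}\label{idG}
A^{-1}\fG(\xi)=A^{-1}I\xi-\Lambda^{-1}I\xi .
\end{equation}
Moreover, $\EE\|\fG(\xi)\|^r_{L^m(0,T;E)}\le C$ for each $r\in(1,p)$, and
the laws of $\{\fG(\xi):\xi\in\mathcal B_K\}$ are tight on $L^m(0,T;E)$.
\end{lemma}

\begin{proof}
Put $M=I\xi$. For $k\in\mathbb Z$ define stopping times by $\tau_0^k=0$ and
\[
\tau_{i+1}^k=\inf\{t\in(\tau_i^k,T]:|M(t)-M(\tau_i^k)|_B>2^{-k}\},
\qquad\inf\emptyset=\infty .
\]
Let $N_k$ be the number of $i\ge1$ with $\tau_i^k<\infty$, and let
$M_k=M(\tau_i^k)$ on $[\tau_i^k,\tau_{i+1}^k)\cap[0,T]$. Then $M_k$ is an
adapted step function and $\|M_k-M\|_\infty\le2^{-k}$. Also $M_k=0$ once
$2^{-k}\ge\|M\|_\infty$. The step function $f_k=M_k-M_{k-1}$ satisfies
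$\|f_k\|_\infty\le3\cdot2^{-k}$ and has at most $J_k=N_k+N_{k-1}$ jumps.
We shall define $\fG(\xi)=\sum_{k\in\mathbb Z}Wf_k$.

\emph{Number and spacing of the jumps.}
Let $h\in(0,T]$ and $\ell_i=\tau_{i+1}^k\wedge T-\tau_i^k\wedge T$. Apply
\eqref{ito} to $1_{(\sigma,\tau]}\xi$, where $\sigma=\tau_i^k\wedge T$ and
$\tau=\tau_{i+1}^k\wedge(\tau_i^k+h)\wedge T$. By right-continuity, $M$
moves by at least $2^{-k}$ between consecutive finite $\tau_i^k$. So
Chebyshev's inequality gives
\begin{equation}\label{cross}
\PP\bigl(\tau_{i+1}^k\le(\tau_i^k+h)\wedge T\bigr)
\le C2^{kp}\,\EE(h\wedge\ell_i).
\end{equation}
The $\ell_i$ add up to $T$, and at most $N_k+1$ of them are non-zero.
Summing \eqref{cross} over $i$ with $h=T$ gives $\EE N_k\le C2^{kp}$, and
therefore
\begin{equation}\label{count}
\EE J_k\le C2^{kp},\qquad k\in\mathbb Z .
\end{equation}
Now sum \eqref{cross} with $h=h_k:=2^{-5k}T$, $k\ge0$. Since $p\le2$, the
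probability that two jumps of $M_k$ are within $h_k$ of each other is at
most $C2^{kp}h_k(1+\EE N_k)\le C2^{-k}$.

\emph{Paths.}
By the Borel--Cantelli lemma, almost surely and for all large $k$, no
interval $(t-h_k,t]$ contains more than two jumps of $f_k$.
Lemma~\ref{steps}(b) then gives $\|Wf_k\|_\infty\le Ck2^{-k}$. So the series
$\sum_kWf_k$, whose partial sums are the $WM_k$, converges uniformly in
$B$ almost surely. Its sum $\fG(\xi)$ is adapted and \cadlag. Letting
$k\to\infty$ in \eqref{idW} with $f=M_k$ yields \eqref{idG}. By the
stochastic Fubini theorem, for each $t$, almost surely
\[
\begin{split}
\Lambda^{-1}M(t)
&=\int_0^t\!\int_Z\int_s^tS(t-\sigma)\xi(s,z)\,d\sigma\,\tilde\eta(dz,ds)\\
&=A^{-1}M(t)-A^{-1}\int_0^t\!\int_ZS(t-s)\xi(s,z)\,\tilde\eta(dz,ds).
\end{split}
\]
As $A^{-1}$ is injective, $\fG(\xi)$ is the required modification.

\emph{Moments.}
By Lemma~\ref{steps}(a), $\|Wf_k\|_{L^m(0,T;E)}\le C2^{-k}J_k^\delta$. Since
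$r\delta<1$, Jensen's inequality gives
$\EE J_k^{r\delta}\le(\EE J_k)^{r\delta}$. Since $J_k$ is an integer, also
$\EE J_k^{r\delta}\le\EE J_k$. Use the first bound for $k\ge0$ and the
second for $k<0$. By \eqref{count},
\[
\sum_{k\in\mathbb Z}\bigl(\EE\|Wf_k\|^r_{L^m(0,T;E)}\bigr)^{1/r}
\le C\sum_{k\ge0}2^{-k(1-p\delta)}+C\sum_{k<0}2^{k(p/r-1)}<\infty .
\]
So the series converges in $L^m(0,T;E)$ as well, and the moment bound
follows.

\emph{Tightness.}
Let $R>0$ and $c_k=R(1+k^2)2^{kp}$. By \eqref{count}, with probability at
least $1-C/R$ we have $J_k\le c_k$ for all $k\in\mathbb Z$. Let $\cK_k$ be
the closure in $L^m(0,T;E)$ of the set of all $Wf$, where $f$ has at most
$c_k$ jumps and $\|f\|_\infty\le3\cdot2^{-k}$. By Lemma~\ref{steps}, $\cK_k$
is compact and lies in the ball of radius $C2^{-k}c_k^\delta$. These radii
are summable over $k\ge0$, and $\cK_k=\{0\}$ for all sufficiently negative
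$k$. Hence $\sum_k\cK_k$ is compact. It does not depend on $\xi$, and it
contains $\fG(\xi)$ with probability at least $1-C/R$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofsec}

Fix $m\in(q,1/\delta)$ and put
\[
\cU=L^m(0,T;X),\qquad\cH=L^p\bigl((0,T)\times Z;B\bigr).
\]
For $x\in\cU$ let $\bF(x)=F(\cdot,x(\cdot))$ and $\bG(x)=G(\cdot,x(\cdot))$.
Since $X$ is separable, the separately continuous maps $F$ and $G$ are
jointly measurable and have separable ranges. By \eqref{growth} and
dominated convergence, $\bF:\cU\to L^{m/q}(0,T;X)$ is continuous and
$\bG:\cU\to\cH$ is bounded and continuous.

A random element $w$ of $\cU$ is called \emph{adapted} if $1_{[0,t]}w$ is
$\cF_t$-measurable for every $t$. It then has a predictable
representative, namely $\lim_nn\int_{(t-1/n)^+}^tw(s)\,ds$ where this limit
exists and $0$ elsewhere. So $\bG(w)\in\mathcal B_K$, where $K$ is a bound
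for $G$, and on any stochastic basis we may define
\[
\Phi(w)=S(\cdot)u_0+\fG(\bG(w))+\Lambda^{-1}\bF(w).
\]
By Lemma~\ref{stoch}, $\Phi(w)$ is an adapted process which is \cadlag\ in
$B$, and it is also an adapted random element of $\cU$. We look for a
fixed point of $\Phi$.

Start from any stochastic basis $(\Omega,\cF,(\cF_t),\PP,\eta)$. For
$n\ge1$ let $h=T/n$ and $w_n=(\theta_h\Phi)^n(0)$. The restriction of
$\Phi(w)$ to $[0,t]$ depends only on that of $w$. By induction, the $j$-th
and $(j+1)$-th iterates agree on $[0,jh]$. Hence
\begin{equation}\label{scheme}
w_n=\theta_h\Phi(w_n)=\theta_hy_n+\theta_hv_n,
\end{equation}
where $y_n=S(\cdot)u_0+\fG(\bG(w_n))$ and $v_n=\Lambda^{-1}\bF(w_n)$.

\step{I}{The laws of the $w_n$ are tight on $\cU$, and
$w_n-\Phi(w_n)\to0$ in $\cU$ in probability.}

\begin{proof}
Let $\eps>0$. By Lemma~\ref{stoch} there is a compact $\cK\subset\cU$ with
$\PP(y_n\in\cK)\ge1-\eps$ for all $n$. Let $\mathcal D$ be a ball in $\cU$,
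centred at $0$, which contains $\cK$. Define the finite numbers
\[
R_1=1+\sup_{y\in\mathcal D}\int_0^Ta(1+|y(s)|_X)\,ds,\qquad
R_2=\sup_{y\in\mathcal D}\bigl\|a(R_1+|y|_X)\bigr\|_{L^{m/q}(0,T)}.
\]
Let $\cK'$ be the closure in $C([0,T];X)$ of
$\{\Lambda^{-1}f:\|f\|_{L^{m/q}(0,T;X)}\le R_2\}$. It is compact by
Lemma~\ref{compact}, and its elements vanish at $0$. So there is $n_0$ such
that $\sup_t|\theta_hv(t)-v(t)|_X\le1$ for all $v\in\cK'$ and
$h\le T/n_0$.

We claim that $y_n\in\cK$ and $n\ge n_0$ imply $v_n\in\cK'$. Let $\sigma$
be the first time at which $|v_n|_X=R_1$, or $T$ if there is none. On
$[0,\sigma]$ we have $|w_n|_X\le R_1+|\theta_hy_n|_X$ by \eqref{scheme}, and
$\theta_hy_n\in\mathcal D$. By \eqref{growth}, the function
$\Lambda^{-1}(1_{[0,\sigma]}\bF(w_n))$ lies in $\cK'$. It equals $v_n$ on
$[0,\sigma]$. Therefore, almost everywhere on that interval,
\[
|w_n-v_n|_X\le|\theta_hy_n|_X+|\theta_hv_n-v_n|_X\le|\theta_hy_n|_X+1 .
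\]
Lemma~\ref{apriori} now gives $|v_n(\sigma)|_X\le R_1-1$. So $\sigma=T$,
which proves the claim.

Thus for $n\ge n_0$, with probability at least $1-\eps$, $\Phi(w_n)$ lies
in the compact subset $\cK+\cK'$ of $\cU$. The set
$\bigcup_{h\in[0,T]}\theta_h(\cK+\cK')$ is compact too, and $\theta_hx\to x$
uniformly for $x\in\cK+\cK'$ as $h\to0$. Both assertions follow from
\eqref{scheme}, since the finitely many laws with $n<n_0$ are tight.
\end{proof}

By Theorem~\ref{stable}, after passing to a subsequence, there is a
probability $\bar\PP$ on $\bar\Omega=\Omega\times\cU$ such that, with
$w_*(\omega,x)=x$,
\begin{equation}\label{limit}
\EE\,\Psi(\cdot,w_n)\to\bar\EE\,\Psi(\cdot,w_*)
\end{equation}
for every bounded $\Psi(\omega,x)$ which is measurable in $\omega$ and
continuous in $x$. We regard random variables on $\Omega$ as defined on
$\bar\Omega$. Let $\mathcal G_t$ be generated by $\cF_t$ and $1_{[0,t]}w_*$,
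and let $(\bar\cF_t)$ be the usual augmentation of $(\mathcal G_t)$ on the
completed space.

\step{II}{The space $(\bar\Omega,(\bar\cF_t),\bar\PP)$ with the same $\eta$
is a stochastic basis, and $w_*$ is adapted.}

\begin{proof}
By \eqref{limit} the first marginal of $\bar\PP$ is $\PP$, so the law of
$\eta$ is unchanged. Both $\eta$ and $w_*$ are adapted by construction.
Let $\alpha$ be bounded and $\cF_t$-measurable, let $\varphi\in C_b(\cU)$,
and let $\beta$ be a bounded measurable function of the restriction of
$\eta$ to $Z\times(t,T]$. Since $w_n$ is adapted,
\[
\EE[\alpha\,\varphi(1_{[0,t]}w_n)\,\beta]
=\EE[\alpha\,\varphi(1_{[0,t]}w_n)]\;\EE\beta .
\]
By \eqref{limit} the same holds for $w_*$ under $\bar\PP$. So, by a
monotone class argument, that restriction of $\eta$ is independent of
$\mathcal G_t$. It is also independent of $\bar\cF_t$, because it is the
increasing limit, as $s\downarrow t$, of the restrictions to
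$Z\times(s,T]$.
\end{proof}

\step{III}{There are maps $I_j:\Omega\times\cU\to L^1(0,T;B)$, measurable in
$\omega$ and continuous in $x$, and uniformly bounded continuous functions
$e_j\ge0$ on $\cU$ tending to $0$ pointwise, such that on either basis and
for every adapted $w$,
\begin{equation}\label{approx}
\EE\,\|I\bG(w)-I_j(\cdot,w)\|_{L^1(0,T;B)}\le C\bigl(\EE\,e_j(w)\bigr)^{1/p}.
\end{equation}}

\begin{proof}
Take a uniform partition of $(0,T]$ into intervals $T_0,\dots,T_N$, open on
the left, and finitely many disjoint sets $Z_l$ with $0<\nu(Z_l)<\infty$.
For $g\in\cH$ and $i\ge1$, let $c_{il}(g)$ be the mean of $g$ over
$T_{i-1}\times Z_l$, and put
\[
Pg=\sum_{i\ge1}\sum_lc_{il}(g)\,1_{T_i\times Z_l}.
\]
By Jensen's inequality $P$ is a contraction on $\cH$. Given finitely many
$g\in\cH$, we can choose $P$ so that all the $\|Pg-g\|_\cH$ are as small as
we like. This is clear for finite sums of functions $\varphi(t)1_U(z)b$
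with $\varphi$ continuous and $\nu(U)<\infty$, and such sums are dense. As
$\bG(\cU)$ is separable, there is a sequence $P_j$ of such operators with
\[
e_j(x):=\|P_j\bG(x)-\bG(x)\|_\cH^p\to0\qquad\text{for all }x\in\cU .
\]
Using the sets and means that define $P_j$, put
\[
I_j(\omega,x)(t)=\sum_{i\ge1}\sum_lc_{il}(\bG(x))\,
\tilde\eta\bigl(Z_l\times(T_i\cap(0,t])\bigr)(\omega),
\]
with $I_j=0$ on the null set where some $\eta(Z_l\times(0,T])$ is infinite.
This finite sum is continuous in $x$. If $w$ is adapted, then $P_j\bG(w)$
is an elementary predictable integrand, whose integral is by definition
$I_j(\cdot,w)$. So \eqref{approx} follows from \eqref{ito}.
\end{proof}

\step{IV}{Almost surely, $w_*=\Phi(w_*)$ in $\cU$.}

\begin{proof}
For $x\in\cU$ and $M\in L^1(0,T;B)$ let
\[
\cR(x,M)=1\wedge\bigl\|A^{-1}\bigl(x-S(\cdot)u_0-\Lambda^{-1}\bF(x)-M\bigr)
+\Lambda^{-1}M\bigr\|_{L^1(0,T;B)} .
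\]
This function is continuous, and Lipschitz in $M$ uniformly in $x$. For
adapted $w$, identity \eqref{idG} gives
\[
\cR(w,I\bG(w))=d(w):=1\wedge\|A^{-1}(w-\Phi(w))\|_{L^1(0,T;B)} .
\]
Put $\Psi_j(\omega,x)=\cR(x,I_j(\omega,x))$. By \eqref{approx}, on either
basis,
\begin{equation}\label{close}
|\EE\,d(w)-\EE\,\Psi_j(\cdot,w)|\le C\bigl(\EE\,e_j(w)\bigr)^{1/p}.
\end{equation}
Take $w=w_n$ and let $n\to\infty$. By Step (I), $\EE\,d(w_n)\to0$, and
\eqref{limit} applies to $\Psi_j$ and to $e_j$. Hence
$\bar\EE\,\Psi_j(\cdot,w_*)\le C(\bar\EE\,e_j(w_*))^{1/p}$. Now
\eqref{close} with $w=w_*$ gives
\[
\bar\EE\,d(w_*)\le2C\bigl(\bar\EE\,e_j(w_*)\bigr)^{1/p}.
\]
The right side tends to $0$ as $j\to\infty$, by bounded convergence. Since
$A^{-1}$ is injective, the assertion follows.
\end{proof}

\step{V}{Let $\bar u=\Phi(w_*)$. The process $u=1_{\{\bar u\in X\}}\bar u$ has
all the properties stated in Theorem~\ref{main}.}

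\begin{proof}
The process $\bar u$ is adapted and \cadlag\ in $B$, so $u$ is
progressively measurable in $X$. By Step (IV), $u=w_*$ almost everywhere
on $[0,T]\times\bar\Omega$. Thus $\bF(u)=\bF(w_*)$ and $\bG(u)=\bG(w_*)$, and
for each $t$ the right side of \eqref{mild} equals $\bar u(t)$ almost
surely. Condition \eqref{finF} holds by \eqref{growth}. By \eqref{smooth},
the integral in \eqref{finG} is at most
$CK^p\int_0^t(t-s)^{-p\delta}\,ds<\infty$. The stochastic integral in
\eqref{mild} therefore exists in $E$, and so $\bar u(t)\in X$ almost
surely. Hence $\bar u$ is a modification of $u$, and \eqref{mild} holds.

Finally, write $\bar u=y+v$ with $y=S(\cdot)u_0+\fG(\bG(w_*))$ and
$v=\Lambda^{-1}\bF(w_*)$. Since $w_*-v=y$ almost everywhere,
Lemma~\ref{apriori} gives $\sup_t|v(t)|_X\le\int_0^Ta(|y(s)|_X)\,ds$. For
every $m'\in(q,1/\delta)$ it follows that
\[
\|u\|_{L^{m'}(0,T;X)}\le C\bigl(1+\|y\|_{L^{m'}(0,T;X)}^q\bigr).
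\]
Lemma~\ref{stoch}, with $m'$ in place of $m$, yields \eqref{moment}. This
proves Theorem~\ref{main}.
\end{proof}

\appendix

\section{Probabilistic Tools}\label{tools}

A \emph{time homogeneous Poisson random measure with intensity $\nu$} over
a filtered probability space is a Poisson random measure $\eta$ on
$Z\times(0,T]$ with mean measure $\nu(dz)\,dt$, whose restriction to
$Z\times(0,t]$ is $\cF_t$-measurable and whose restriction to
$Z\times(t,T]$ is independent of $\cF_t$. One exists for every
$\sigma$-finite $\nu$. We put $\tilde\eta=\eta-\nu(dz)\,dt$. The first
result we quote is the construction of the It\^o integral.

\begin{theorem}[see \cite{BH}]
Let $Y$ be a separable Banach space of martingale type $p$. The integral
with respect to $\tilde\eta$ extends by continuity from elementary
predictable integrands to all progressively measurable
$L^p(Z,\nu;Y)$-valued processes $\xi$ for which the right side of
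\eqref{ito} is finite. It is a \cadlag\ martingale in $Y$, and
\begin{equation}\label{ito}
\EE\sup_{t\le T}\Bigl|\int_0^t\!\int_Z\xi\,\tilde\eta(dz,ds)\Bigr|_Y^p
\le C\,\EE\int_0^T\!\int_Z|\xi(s,z)|_Y^p\,\nu(dz)\,ds,
\end{equation}
where $C$ depends only on $Y$ and $p$.
\end{theorem}

The integral commutes with bounded operators and with stopping, and it
satisfies the stochastic Fubini identity used in Lemma~\ref{stoch}. These
rules hold pathwise for elementary integrands and extend by \eqref{ito}.

The second result is Prokhorov's theorem for stable convergence.

\begin{theorem}[see \cite{JM1,CRV,HL}]\label{stable}
Let $(w_n)$ be a tight sequence of random elements of a Polish space $\cU$,
defined on $(\Omega,\cF,\PP)$. There are a subsequence and a probability
$\bar\PP$ on $(\Omega\times\cU,\cF\otimes\mathcal B(\cU))$ such that, along
the subsequence,
\[
\int_\Omega\Psi(\omega,w_n(\omega))\,d\PP\to\int_{\Omega\times\cU}\Psi\,d\bar\PP
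\]
for every bounded real function $\Psi$ which is measurable in the first
variable and continuous in the second.
\end{theorem}

\begin{remark}\label{skor}
Theorem D.1 of \cite{BHR} asserts that a weakly convergent sequence of
pairs with a fixed first marginal has almost surely convergent copies
whose first components all coincide. Let $U$ be uniform on $[0,1]$ and let
$b_n(U)$ be its $n$-th binary digit. The laws of $(U,b_n(U))$ converge.
But copies with a common first component $\bar U$ have second components
$b_n(\bar U)$, which are independent fair digits and almost surely do not
converge. To our recollection, the failure of this statement was pointed
out by Ondrej\'at and Seidler \cite{OS}.
\end{remark}

\section{The Endpoint $\rho=0$}\label{endpoint}

The proof in \cite{BHR} uses a number $\rho'\in(0,\rho)$, so it does not
address $\rho=0$. We show that the statement fails in that case.

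Let $p=2$, $T=1$, $u_0=0$ and $E=X=Y=\ell^2$, with $Ae_j=4^je_j$ for
$j\ge1$. Let $F=F_n=0$, $k=0$, $q=\frac32<2=q_{\max}$ and $\theta=\frac14$,
in the notation of \cite[Theorem 3.7]{BHR}. Let $\nu$ be Lebesgue measure
on $Z=(0,\infty)$. Choose a continuous function $\varphi\ne0$ on
$\mathbb R$ supported in $[1,2]$, and put
\[
G(t,x;z)=\sum_{j\ge1}j^{-1/2}\,\varphi\bigl(4^j(1-t)\bigr)\,1_{(0,4^j]}(z)\,e_j .
\]
The terms have disjoint supports in $t$. After applying $A^{-1/2}$, the
$j$-th term has norm $j^{-1/2}|\varphi(4^j(1-t))|$ in $L^2(Z,\nu;E)$. So
$A^{-1/2}G$ is bounded and continuous, also at $t=1$, and every hypothesis
of \cite[Theorem 3.7]{BHR} holds with $\rho=0$. However,
\[
\int_0^1\!\int_Z|S(1-s)G(s,\cdot\,;z)|_E^2\,\nu(dz)\,ds
=\sum_{j\ge1}\frac1j\int_1^2e^{-2\sigma}\varphi(\sigma)^2\,d\sigma=\infty .
\]
Thus no process satisfies \eqref{finG} at $t=1$, and this condition is
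part of the definition of a solution in \cite{BHR}.

Dropping \eqref{finG} and taking the integral in $B$ does not help. By
scaling, \eqref{mild} forces the coordinates of $u(1)$ to be
$j^{-1/2}\zeta_j$, with $\zeta_j$ independent, identically distributed and
not almost surely zero. Then $\sum_j\EE\,(1\wedge\zeta_j^2/j)=\infty$, so
$\sum_j\zeta_j^2/j=\infty$ and $u(1)\notin X$ almost surely.

\begin{thebibliography}{99}

\bibitem{BHV} P. Baras, J.-C. Hassan and L. V\'eron, Compacit\'e de
l'op\'erateur d\'efinissant la solution d'une \'equation d'\'evolution non
homog\`ene, C. R. Acad. Sci. Paris S\'er. A 284 (1977), 799--802.

\bibitem{Bic} K. Bichteler, Stochastic integration and $L^p$-theory of
semimartingales, Ann. Probab. 9 (1981), 49--89.

\bibitem{BG} Z. Brze\'zniak and D. G\c{a}tarek, Martingale solutions and
invariant measures for stochastic evolution equations in Banach spaces,
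Stochastic Process. Appl. 84 (1999), 187--225.

\bibitem{BH} Z. Brze\'zniak and E. Hausenblas, Maximal regularity for
stochastic convolutions driven by L\'evy processes, Probab. Theory Related
Fields 145 (2009), 615--637; arXiv:0709.3179.

\bibitem{BHM} Z. Brze\'zniak, E. Hausenblas and E. Motyl, Uniqueness in
law of the stochastic convolution process driven by L\'evy noise,
arXiv:1010.5941.

\bibitem{BHR} Z. Brze\'zniak, E. Hausenblas and P. A. Razafimandimby,
Stochastic reaction-diffusion equations driven by jump processes,
arXiv:1010.5933; journal version in Potential Anal. 49 (2018), 131--201.

\bibitem{BKMR} Z. Brze\'zniak, T. Kosmala, E. Motyl and P. Razafimandimby,
Weak solutions of Navier--Stokes equation with purely discontinuous L\'evy
noise, arXiv:2505.24043.

\bibitem{CRV} C. Castaing, P. Raynaud de Fitte and M. Valadier,
\emph{Young Measures on Topological Spaces}, Kluwer, 2004.

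\bibitem{DP} G. Da Prato, \emph{Applications croissantes et \'equations
d'\'evolution dans les espaces de Banach}, Academic Press, 1976.

\bibitem{HHK} M. Hadac, S. Herr and H. Koch, Well-posedness and scattering
for the KP-II equation in a critical space, Ann. Inst. H. Poincar\'e Anal.
Non Lin\'eaire 26 (2009), 917--941.

\bibitem{HPK} E. Hausenblas, A. A. Panda and A. Kumar, Reconstruction of
Poisson random measures in the variational framework with applications to
jump-driven SPDEs, arXiv:2611.34119.

\bibitem{HL} E. H\"ausler and H. Luschgy, \emph{Stable Convergence and
Stable Limit Theorems}, Springer, 2015, Chapters 2 and 3.

\bibitem{JM1} J. Jacod and J. M\'emin, Sur un type de convergence
interm\'ediaire entre la convergence en loi et la convergence en
probabilit\'e, S\'eminaire de Probabilit\'es XV, Lecture Notes in Math.
850, Springer, 1981.

\bibitem{JM2} J. Jacod and J. M\'emin, Weak and strong solutions of
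stochastic differential equations: existence and stability, in
\emph{Stochastic Integrals}, Lecture Notes in Math. 851, Springer, 1981.

\bibitem{JKR} A. Jakubowski, M. Kamenski\u{\i} and P. Raynaud de Fitte,
Existence of weak solutions to stochastic evolution inclusions, Stoch.
Anal. Appl. 23 (2005), 723--749; arXiv:math/0407512.

\bibitem{Kar} R. L. Karandikar, On pathwise stochastic integration,
Stochastic Process. Appl. 57 (1995), 11--18.

\bibitem{KT} H. Koch and D. Tataru, Dispersive estimates for principally
normal pseudodifferential operators, Comm. Pure Appl. Math. 58 (2005),
217--284.

\bibitem{MR} C. Marinelli and M. R\"ockner, Well-posedness and asymptotic
behavior for stochastic reaction-diffusion equations with multiplicative
Poisson noise, arXiv:0903.3299.

\bibitem{OS} M. Ondrej\'at and J. Seidler, A counterexample to the strong
Skorokhod representation theorem (cited from memory).

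\bibitem{Paz} A. Pazy, \emph{Semigroups of Linear Operators and
Applications to Partial Differential Equations}, Springer, 1983.

\bibitem{Pel} J. Pellaumail, Solutions faibles et semi-martingales,
S\'eminaire de Probabilit\'es XV, Lecture Notes in Math. 850, Springer,
1981.

\bibitem{PX} G. Pisier and Q. Xu, The strong $p$-variation of martingales
and orthogonal series, Probab. Theory Related Fields 77 (1988), 497--514.

\bibitem{VvW} M. Veraar and J. van Winden, No free lunch for continuity of
stochastic convolutions, arXiv:2609.12688.

\bibitem{ZBH} J. Zhu, Z. Brze\'zniak and E. Hausenblas, Maximal inequality
of stochastic convolution driven by compensated Poisson random measures in
Banach spaces, arXiv:1005.1600.

\end{thebibliography}

\end{document}
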